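\documentclass[envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\cF}{\mathcal F}

\title{On Frequent Degrees in Crossing-Critical\\ Families of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a finite set of integers with $\min(D)\ge3$. Bokal, Bra\v ci\v c, Der\v n\'ar and Hlin\v en\'y proved that if $D$ contains both $3$ and $4$, then, for all large $k$, it is the set of degrees occurring arbitrarily often in some family of simple $3$-connected $k$-crossing-critical graphs. We show that it is enough for $D$ to contain one of $3$ and $4$, with the necessary exception of $D=\{3\}$. We also construct infinitely many simple $3$-connected $15$-crossing-critical graphs whose degrees are all $5$ or $6$. This answers their question whether $3$ and $4$ can both be avoided. Finally, we prove their conjecture that the average degree of large $k$-crossing-critical graphs is bounded away from $3$. The only sets left undecided are those with $\min(D)=5$ other than $\{5,6\}$.
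\end{abstract}

\section{Introduction}

A graph is \emph{$k$-crossing-critical} if every drawing of it has at least $k$ crossings, while each of its proper subgraphs can be drawn with fewer. These graphs are the obstructions to drawings with few crossings. For $k=1$ they are the subdivisions of $K_5$ and $K_{3,3}$, but for each $k\ge2$ there are infinitely many $3$-connected ones \cite{siran,kochol}. The case $k=2$ is described in \cite{bors}, and Dvo\v r\'ak, Hlin\v en\'y and Mohar \cite{dhm} proved a structure theorem for every $k$. Their description involves a finite but unknown list of basic graphs, and it does not tell which vertex degrees an infinite family can have.

The study of degrees began with Richter and Thomassen \cite{rt}, who found an infinite $4$-regular family and showed that there is no simple $6$-regular one. The $5$-regular case is still open. The average degree of an infinite family of simple $3$-connected graphs can be any rational number in $(3,6)$ \cite{bokal}, and nothing else \cite{hst}.

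A finer question asks which sets $D$ can be the set of \emph{frequent} degrees of a family, that is, of the degrees which occur arbitrarily often. Hlin\v en\'y \cite{hlineny} obtained all sets of even numbers with minimum $4$. Bokal, Bra\v ci\v c, Der\v n\'ar and Hlin\v en\'y \cite{bbdh} obtained all sets containing both $3$ and $4$ and, using $2$-crossing-critical graphs, the sets $\{3,5\}$, $\{3,6\}$ and $\{3,5,6\}$. They asked which other sets containing $3$ but not $4$ are possible, and whether some set avoids both numbers. Later work concerns large degrees for small $k$. The maximum degree is unbounded exactly when $k\ge13$ \cite{bdhlmw}, and for these $k$ all the degrees $3,4,\dots,d$ can be frequent at once \cite{hk}. Those constructions do not address the exclusion of degrees, and their graphs are either not simple or not $3$-connected.

Our results are as follows. All the constructed graphs are simple and $3$-connected.
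\begin{itemize}
\item Section~\ref{sc:prelim} collects the definitions and two lower-bound tools.
\item In Section~\ref{sc:five}, we construct an infinite $15$-crossing-critical family with degrees $5$ and $6$ (Theorem~\ref{thm:56}). To our knowledge, it is the first infinite family of simple $k$-crossing-critical graphs of minimum degree $5$.
\item In Sections~\ref{sc:four} and~\ref{sc:three}, we construct families whose only degrees are $4$ and $d$, for each odd $d\ge5$, and families whose only degrees are $3$ and $d$, for each $d\ge4$ (Theorems~\ref{thm:4d} and~\ref{thm:3d}).
\item Section~\ref{sc:freq} contains the main result (Theorem~\ref{thm:main}). A finite set $D$ with $\min(D)\ne5$ is the set of frequent degrees of a $k$-crossing-critical family, for all large $k$, if and only if $\min(D)\in\{3,4\}$ and $D\ne\{3\}$. The set $\{5,6\}$ is possible as well.
\item In Section~\ref{sc:avg}, we prove the conjecture of \cite{bbdh} that large simple $3$-connected $k$-crossing-critical graphs have average degree above $3+g(k)$, for some $g(k)>0$ (Theorem~\ref{thm:avg}).
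\item Section~\ref{sc:final} states what remains open.
\end{itemize}

\section{Preliminaries}\label{sc:prelim}

\subsection{Crossing number and degree-universality}

We write $\crn(G)$ for the crossing number of $G$. Thus $G$ is $k$-crossing-critical if $\crn(G)\ge k$ and $\crn(G-e)<k$ for every edge $e$. Suppressing vertices of degree $2$ affects neither notion. Vertices of degree $3$ are called \emph{cubic}.

Throughout, $D$ is a nonempty finite set of integers with $\min(D)\ge3$. Following \cite{bbdh}, a family $\cF$ is \emph{$D$-max-universal} if both of the following hold:
\begin{itemize}
\item for every $q$, some graph of $\cF$ has at least $q$ vertices of each degree in $D$;
\item only finitely many degrees outside $D$ occur in $\cF$, and the number of vertices with such degrees in a graph of $\cF$ is bounded by a constant.
\end{itemize}

\subsection{Tiles}

We use the tiles of Pinontoan and Richter \cite{pr} in the following form. A \emph{tile of width $w$} is a graph drawn without crossings in a square. It has \emph{terminals} of degree one, $\lambda_1,\dots,\lambda_w$ on the left side and $\rho_1,\dots,\rho_w$ on the right side, numbered from the top. Each of our tiles contains $w$ edge-disjoint paths joining $\lambda_i$ to $\rho_i$. The \emph{join} $TT'$ identifies the right terminals of $T$ with the left terminals of $T'$ and suppresses them. We write $\overline T$ for $T$ turned upside down.

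Two basic tiles consist of $w$ horizontal paths, called \emph{strands}. In $[i,j]$, the strands $i,\dots,j$ pass through one common vertex. In $r_i$, the strands $i$ and $i+1$ are subdivided and joined by an edge, called a \emph{rung}.

A \emph{twisted drawing} of $T$ is a drawing in the square, possibly with crossings, in which the right terminals appear in reverse order. Let $\tau(T)$ be the least number of crossings in such a drawing. A \emph{cut} of $T$ is the set of edges crossed by an arc from the top of the square to the bottom which avoids the vertices. To \emph{twist along a cut}, keep the part to the left of the arc, turn the part to the right upside down, and join the ends of the cut edges by straight segments. Then the only crossings are between non-adjacent edges of the cut, one for each such pair.

The \emph{closure} $G$ of $T_1\cdots T_n$ is obtained by identifying $\rho_i$ with $\lambda_{w+1-i}$ for all $i$ and suppressing these vertices. It lies on a M\"obius strip. Adding one disc, the \emph{outer face}, embeds it in the projective plane. The vertical lines along which cyclically consecutive tiles are glued are the \emph{gates}, and the tile between two gates is a \emph{segment}. A twisted drawing of a segment extends to a drawing of $G$ with no further crossings.

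An embedding of a graph of minimum degree at least $3$ is \emph{polyhedral} if the faces are bounded by cycles and any two of them meet in nothing, in one vertex or in one edge. In that case the graph is simple and $3$-connected, and all facial cycles are induced and non-separating \cite[Section~5.5]{mt}. For a simple graph whose faces are bounded by cycles, it suffices to check that two non-consecutive vertices of a face never lie on a second common face.

\subsection{Tools for constructing crossing-critical graphs}

Two vertex-disjoint paths drawn in a disc, with ends on its boundary, cross an odd number of times if their ends alternate, and an even number of times otherwise. The first lemma is an instance of the method of twisted pairs \cite{pr,bokal}.

A \emph{routing} of a tile consists of edge-disjoint paths $U_1,\dots,U_w$ and edge-disjoint paths $L_1,\dots,L_w$. Both $U_i$ and $L_i$ join $\lambda_i$ to $\rho_i$, and $U_i$ may share an edge with $L_j$ only if $j\le i$. A pair $i<j$ is \emph{free} if $U_i$ and $L_j$ are vertex-disjoint. Routings of $T$ and $T'$ concatenate to a routing of $TT'$. A routing of $T$ gives one of $\overline T$ by reversing the numbering and exchanging the letters $U$ and $L$.

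\begin{lemma}\label{lem:routing}
If $T$ has a routing with $k$ free pairs, then $\tau(T)\ge k$.
\end{lemma}
\begin{proof}
For each free pair $i<j$, an edge $e\in U_i$ crosses an edge $f\in L_j$ in any twisted drawing. The ordered pair $(e,f)$ determines $(i,j)$. If the same crossing served a second free pair $i'<j'$, we would thus have $f\in U_{i'}$ and $e\in L_{j'}$. This gives $j'\le i<j\le i'<j'$, a contradiction.
\qed\end{proof}

The second lemma passes from tiles to closures; compare \cite{pr,bokal}. A gate is \emph{clean} in a plane drawing of $G$ if the $w-1$ non-outer faces through which it passes are distinct and none of their edges is crossed. A drawing with fewer than $k$ crossings has at most $2k-2$ crossed edges. Hence, among any $2k$ gates of a polyhedral closure which pass through $w-1$ distinct faces each, with no edge lying on faces of two different gates, one is clean.

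\begin{lemma}\label{lem:cutting}
Let $G$ be a closure whose embedding is polyhedral, and let $\Gamma$ be a plane drawing of $G$. Take a nonempty set of clean gates, no two of which meet a common edge or a common non-outer face. Then the segment $S$ between some two cyclically consecutive gates of this set has $\tau(S)$ at most the number of crossings of $\Gamma$. If there is only one gate, $S$ is the whole strip cut along it.
\end{lemma}
\begin{proof}
We work on the sphere. An uncrossed cycle which is induced and non-separating has the rest of the graph on one side, so it bounds a face of $\Gamma$. Each chosen gate can therefore be traced in $\Gamma$ by an arc which crosses its $w$ edges in order, all in the same direction, and meets nothing else. Thicken these arcs to disjoint discs. If there is only one disc, its complement contains a twisted drawing of $S$.

Otherwise, give each disc a sign, according to whether the edges leaving it to the right are numbered clockwise or counterclockwise. The numbering is reversed after one round of the strip. So there are consecutive discs $\Delta,\Delta'$ with opposite signs, when the numbering is carried along the segment $S$ from $\Delta$ to $\Delta'$.

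The complementary segment contains $w$ edge-disjoint paths from $\Delta'$ to $\Delta$. Let $Q$ be one of them with the least number $c$ of crossings with $S$. Erase the complementary segment; this removes at least $wc$ crossings. Now prolong the $w$ right terminal edges of $S$ through $\Delta'$ and, side by side, along a simple subcurve of $Q$ to $\Delta$. This adds at most $wc$ crossings. As the signs are opposite, the complement of $\Delta$ now contains a twisted drawing of $S$.
\qed\end{proof}

Let $v_1$ and $v_2$ be cubic vertices of disjoint simple $3$-connected graphs $G_1$ and $G_2$. A \emph{zip product} \cite{bokal} deletes $v_1,v_2$ and joins their neighbourhoods by a matching. The result is simple and $3$-connected, and the remaining vertices keep their degrees.

\begin{theorem}[Bokal, Chimani and Lea\~nos \cite{bcl}]\label{thm:zip}
A zip product of $G_1$ and $G_2$ has crossing number $\crn(G_1)+\crn(G_2)$. If each $G_i$ is $\crn(G_i)$-crossing-critical, then the product is $(\crn(G_1)+\crn(G_2))$-crossing-critical.
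\end{theorem}

\section{Crossing-Critical Families with Minimum Degree Five}\label{sc:five}

Let $A$ be the following tile of width $7$, with inner vertices $u,v,a,b$.
\begin{itemize}
\item The vertex $u$ is adjacent to $\lambda_1,\lambda_2,\rho_1,\rho_2$, and $v$ is adjacent to $\lambda_5,\lambda_6,\rho_5,\rho_6$.
\item The vertex $a$ is adjacent to $\lambda_3,\lambda_4$, and $b$ is adjacent to $\rho_3,\rho_4$.
\item The remaining edges are $ab$, $au$, $av$, $bu$, $bv$ and $\lambda_7\rho_7$.
\end{itemize}
For odd $n$, let $G_n$ be the closure of $A\overline AA\cdots\overline AA$, with $n$ factors. Explicitly, $G_n$ has the vertices $u_j,v_j,a_j,b_j$ for $j\in\mathbb Z_n$. For each $j$, it has the edges $a_jb_j$, $a_ju_j$, $a_jv_j$, $b_ju_j$, $b_jv_j$ and the following edges, listed in their order along the gate after the $j$th tile:
\[
\begin{gathered}
e_1=u_ju_{j+2},\quad e_2=u_jv_{j+1},\quad e_3=b_jv_{j+1},\quad e_4=b_ja_{j+1},\\
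e_5=v_ja_{j+1},\quad e_6=v_ju_{j+1},\quad e_7=u_{j-1}u_{j+1}.
\end{gathered}
\]
The vertices $u_j,v_j$ have degree $6$, and $a_j,b_j$ have degree $5$. The shift $j\mapsto j+1$ is an automorphism. So is the reflection which sends $j$ to $-j$ and exchanges the letters $a$ and $b$.

For large $n$ the graph is simple and all its non-outer faces are triangles. The outer face is bounded by the induced cycle $u_0u_2u_4\cdots$. Hence the embedding is polyhedral.

\begin{theorem}\label{thm:56}
For every sufficiently large odd $n$, the graph $G_n$ is simple, $3$-connected and $15$-crossing-critical, and $\crn(G_n)=15$. Half of its vertices have degree $5$ and the others have degree $6$.
\end{theorem}
\begin{proof}
Route $A$ as follows:
\[
U_3=\lambda_3aub\rho_3,\quad U_4=\lambda_4ab\rho_4,\qquad
L_3=\lambda_3ab\rho_3,\quad L_4=\lambda_4avb\rho_4 .
\]
For $i\ne3,4$, let $U_i=L_i$ be the shortest path from $\lambda_i$ to $\rho_i$. All $15$ pairs with $j\ge i+2$ are free in $A$. They are therefore free in $\overline A$ and in every segment, so $\tau\ge15$ for every segment. For large $n$, a drawing of $G_n$ with fewer than $15$ crossings would have a clean gate, contradicting Lemma~\ref{lem:cutting}. Thus $\crn(G_n)\ge15$.

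We show that every edge is crossed in some drawing with $15$ crossings. Twist along the cut $\{e_1,\dots,e_7\}$, with $u_j$ at the top. Two of these edges are adjacent exactly when they are consecutive. So there are $\binom72-6=15$ crossings, and each $e_i$ is crossed. The vertices $u_j,u_{j+1}$ lie on the top boundary of this drawing, and $u_{j+2}$ lies on the bottom boundary. We modify the drawing in two ways.

The edge $e_1$ has five crossings. Redraw it from $u_j$ across $a_jb_j$ and $b_jv_j$, then across $e_5,e_6,e_7$ near their left ends, and then along the bottom to $u_{j+2}$. It again has five crossings.

The edge $e_6$ has four crossings. Redraw it from $v_j$ across $a_jb_j$ and $b_ju_j$, then across $e_2,e_1$ near their left ends, and then along the top to $u_{j+1}$. It again has four crossings.

This deals with $a_jb_j$, $b_jv_j$ and $b_ju_j$. The reflection deals with $a_jv_j$ and $a_ju_j$.
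\qed\end{proof}

\section{Crossing-Critical Families with Degrees $4$ and $d$}\label{sc:four}

Let $d=2m+1$ with $m\ge2$, and put $w=m+4$. We use two tiles of width $w$.

The tile $W$ contains the cycle $C=u\,a_1a_2a_3\,v\,b_3b_2b_1$, with $u$ at the top, $v$ at the bottom, the vertices $a_i$ on the left and the vertices $b_i$ on the right.
\begin{itemize}
\item The vertex $u$ is adjacent to $\lambda_1,\rho_1$, and $v$ is adjacent to $\lambda_w,\rho_w$.
\item The vertex $a_1$ is adjacent to $\lambda_2$, the vertex $a_2$ to $\lambda_3,\dots,\lambda_{w-2}$, and $a_3$ to $\lambda_{w-1}$. The vertices $b_1,b_2,b_3$ are joined in the same way to the right terminals.
\item Inside $C$ there are vertices $t_1,\dots,t_m$ and the $m+1$ paths
\[
I_1=a_1t_1b_1,\qquad I_i=a_2t_{i-1}t_ib_2\ \ (2\le i\le m),\qquad I_{m+1}=a_3t_mb_3 .
\]
\end{itemize}
The second tile is
\[
O=[2,3]\;[w-2,w-1]\,[w-3,w-2]\cdots[3,4]\,[2,3].
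\]
We call its vertices $s,s_{w-2},s_{w-3},\dots,s_2$, in this order. Let $G_{d,n}$ be the closure of $(WO)^n$. The copies of $a_2$ and $b_2$ have degree $d$, and all other vertices have degree $4$.

For large $n$ the graph is simple. Mark by $^+$ the vertices of the next copy of $W$, named from the top. The non-triangular faces are the outer face, which runs through all copies of $u$ and $v$, and the copies of
\[
\begin{gathered}
ua_1t_1b_1,\quad va_3t_mb_3,\quad b_1t_1t_2b_2,\quad a_2t_{m-1}t_ma_3,\quad b_2ss_3s_4,\\
s_{w-2}s_{w-3}a_2^+a_3^+,\quad ub_1ss_2a_1^+u^+,\quad vb_3s_{w-2}a_3^+v^+ .
\end{gathered}
\]
No two non-consecutive vertices of one of these faces lie on another common face. So the embedding is polyhedral.

\begin{theorem}\label{thm:4d}
For every odd $d\ge5$ and every sufficiently large $n$, the graph $G_{d,n}$ is simple, $3$-connected and $(2d+2)$-crossing-critical, and $\crn(G_{d,n})=2d+2$. Its degrees are $4$ and $d$, and its average degree is $6-\frac{26}{d+9}$.
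\end{theorem}
\begin{proof}
Each copy of $WO$ contributes $2m+8$ vertices of degree $4$ and two of degree $d$. This gives the average degree. Put $k=\binom w2-\binom m2-2=2d+2$.

In $O$, let $U_i=L_i$ be the $i$th strand. In $W$, put $U_1=L_1=\lambda_1u\rho_1$ and $U_w=L_w=\lambda_wv\rho_w$. The other paths in $W$ are these.
\begin{itemize}
\item The path $U_2$ uses $a_1ub_1$. For $3\le i\le w-1$, the path $U_i$ uses $I_{i-2}$, where $U_3$ reaches $I_1$ by the edges $a_2a_1$ and $b_2b_1$.
\item The path $L_{w-1}$ uses $a_3vb_3$. For $2\le j\le w-2$, the path $L_j$ uses $I_{j-1}$, where $L_{w-2}$ reaches $I_{m+1}$ by the edges $a_2a_3$ and $b_2b_3$.
\end{itemize}
This is a routing. For $i<j$, the paths $U_i$ and $L_j$ can meet in $W$ only at $a_2$ and $b_2$, which needs $3\le i<j\le w-2$. They meet in $O$ only if $2\le i=j-1\le w-2$. The non-free pairs are therefore the $\binom m2$ pairs inside $\{3,\dots,w-2\}$ and the pairs $(2,3)$ and $(w-2,w-1)$. This set is invariant under reversing the numbering, so every segment has at least $k$ free pairs. Lemmas~\ref{lem:routing} and~\ref{lem:cutting} give $\crn(G_{d,n})\ge k$ for large $n$.

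Now twist $WO$ along the edges $e_1,\dots,e_w$ at the gate between $W$ and $O$. The edges $e_3,\dots,e_{w-2}$ share $b_2$, the edges $e_2,e_3$ share $s$, and $e_{w-2},e_{w-1}$ share $s_{w-2}$. So this drawing has $k$ crossings, of which $w-1=m+3$ lie on $e_1=u\rho_1$.

As in the crossed belts of \cite{hlineny}, we can move one edge so that it crosses any prescribed part of the strip. Each of the following routes takes $e_1$ from $u$ to the bottom boundary, and then along it to $\rho_1$, with exactly $w-1$ crossings.
\begin{enumerate}[i)]
\item Follow the top boundary past the twist, and cross the strands $w,\dots,2$ of the reversed copy of $O$ once each. Any given edge of these strands can be among the crossed ones.
\item Enter $C$ and cross $I_1,\dots,I_{m+1}$ once each. Then cross $a_3v$ or $b_3v$, and the terminal edge at $v$ on the same side. Any given edge of the paths $I_i$ can be among the crossed ones.
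\item Enter $C$ and cross the edges of $I_1,\dots,I_m$ at $a_1$ and $a_2$. Then cross $a_2a_3$ and the left terminal edges number $w-1$ and $w$. The same can be done on the right, crossing $b_2b_3$.
\end{enumerate}
Symmetrically, $e_w$ can be redrawn from $v$ upwards through $C$, so as to cross any given one of $ua_1$, $ub_1$, $a_1a_2$ and $b_1b_2$. Hence every edge of $G_{d,n}$ is crossed in some drawing with $k$ crossings.
\qed\end{proof}

In particular, the average degree lies in $[5,6)$ for $d\ge17$, although degree $6$ does not occur. This answers another question of \cite{bbdh}.

\section{Crossing-Critical Families with Degrees $3$ and $d$}\label{sc:three}

Here we do not describe the critical graphs explicitly. We build a graph with far too many rungs, and show that any critical subgraph of it has the required form. Fix $d\ge4$ and put
\[
m=\lfloor d/2\rfloor,\qquad \varepsilon=d-2m,\qquad w=2m^2,\qquad k=\binom w2-m(m-1)+\varepsilon .
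\]
Note that $w\ge4m$ and $w-1>m(m-1)$.

For even $d$, the \emph{station} is the tile $K=[1,m]\,[m,2m-1]$ of width $w$. Its two vertices $X,Y$, in this order, are the \emph{hubs}. For odd $d$, we modify it as follows.
\begin{itemize}
\item Replace the edge $XY$ by an upper path $XzY$ and a lower path $Xz'Y$. Strand $m$ may use either of them.
\item Subdivide strand $m-1$ after $X$ by a vertex $\alpha$, and strand $m+1$ before $Y$ by a vertex $\beta$.
\item Add the rungs $z\alpha$ and $z'\beta$.
\end{itemize}
In both cases, the hubs have degree $d$. Let $R=(r_1r_2\cdots r_{w-1})^{4k+1}$. For large odd $n$, let $H_n$ be the closure of
\[
K\,R\,\overline K\,R\,K\,R\cdots\overline K\,R\,K\,R ,
\]
with $n$ stations. Stations at the top and at the bottom thus alternate, as the vertices of degree $4$ do in Kochol's graphs \cite{kochol} and in Bokal's staircase strips \cite{bokal}. The odd station is modelled on the $2$-crossing-critical family with degrees $3$ and $5$ from \cite{bbdh}.

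A \emph{link of level $i$} is a rung between the strands $i$ and $i+1$, or a hub lying on both. Put $Z_i=X$ for $i\le m$ and $Z_i=Y$ for $i>m$. Consider a graph obtained from $H_n$ by deleting some rungs in the copies of $R$ and suppressing their ends. We call it \emph{linked} if it satisfies the following condition.
\begin{itemize}
\item[$(*)$] Take any station, and number the strands so that it is $K$ rather than $\overline K$. Then, for every $i$ with $2\le i\le w/2$, some link of level $i$ lies strictly after $Z_i$ and before the next station.
\end{itemize}
Clearly $H_n$ itself is linked.

\begin{lemma}\label{lem:linked}
The embedding of a linked graph is polyhedral.
\end{lemma}
\begin{proof}
The faces are the outer face, the quadrilaterals $XzYz'$, and the faces \emph{of level $i$}, which lie between two consecutive links of level $i$. We regard the outer face as having the levels $0$ and $w$. By $(*)$, and since $X$ is a link of level $1$, each non-outer face extends past only a bounded number of stations. All faces are therefore bounded by cycles. As $w\ge4m$, no non-outer face meets both strand $1$ and strand $w$.

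Two faces of the same level meet in at most one link. Two faces of levels $i-1$ and $i$ meet only in a subpath of strand $i$. This subpath has no inner vertex, because every vertex of the strand belongs to a link of level $i-1$ or $i$.

The last argument also covers the doubled strand for odd $d$. There the rungs $z\alpha$ and $z'\beta$ ensure that no face other than $XzYz'$ contains both hubs of the station. It also follows that this quadrilateral meets every other face in at most a vertex or an edge.

Finally, let two faces have levels $p$ and $q\ge p+2$. Their common vertices are hubs lying on all the strands $p+1,\dots,q$. Suppose there are two such hubs. By symmetry we may assume that both belong to copies of $K$, and then both are copies of $Z_q$, with $2\le q\le w/2$. By $(*)$, a link of level $q$ lies strictly between them. This is impossible for two vertices of one face of level $q$.
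\qed\end{proof}

\begin{lemma}\label{lem:Hlower}
We have $\crn(H_n)\ge k$.
\end{lemma}
\begin{proof}
Suppose that $H_n$ is drawn with fewer than $k$ crossings. In each copy of $R$, consider the gates after the factors $r_1\cdots r_{w-1}$ number $1,3,\dots,4k-1$. No edge lies on faces of two of these $2k$ gates, so one of them is clean. Choose one clean gate in each copy of $R$. By Lemma~\ref{lem:cutting}, some segment $S$ consisting of one station and some further rungs has $\tau(S)<k$. We may assume that the station is $K$.

Exactly $\binom w2-2\binom m2=k-\varepsilon$ pairs of strands of $S$ are vertex-disjoint, and each such pair crosses in a twisted drawing. This is a contradiction if $\varepsilon=0$.

Let $\varepsilon=1$, and take a twisted drawing of $S$ with $k-1$ crossings. Every crossing is then between two vertex-disjoint strands, whether we route strand $m$ through $z$ or through $z'$. Hence the cycle $XzYz'$ and the rungs $z\alpha,z'\beta$ are uncrossed. Moreover, strand $m$ crosses neither itself nor the strands $m\pm1$.

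Let $P$ be the part of strand $m$ before $X$, and $P'$ its part after $Y$. Let $Q$ be the part of strand $m+1$ before $\beta$, and $Q'$ the part of strand $m-1$ after $\alpha$. The disjoint paths
\[
P\,Xz\alpha\,Q'\qquad\text{and}\qquad Q\,\beta z'Y\,P'
\]
have alternating ends, so they cross an odd number of times. The disjoint paths
\[
P\,Xz'\beta\,Q\qquad\text{and}\qquad Q'\,\alpha zY\,P'
\]
have both ends on the left and both ends on the right, respectively, so they cross an even number of times. But in both cases the crossings are exactly those between $Q$ and $Q'$, a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:Hupper}
We have $\crn(H_n)\le k$. Moreover, $\crn(H_n-e)<k$ for every edge $e$ which is not a rung in a copy of $R$.
\end{lemma}
\begin{proof}
We first twist the strands $1,\dots,2m-1$ inside a station. Let $d$ be even, and place $X$ on the left and $Y$ on the right. The $m-1$ edges leaving $X$ on the strands $1,\dots,m-1$ descend. The $m-1$ edges entering $Y$ on the strands $m+1,\dots,2m-1$ ascend. The two bundles cross in a grid, and the edge $XY$ runs above it. This gives $(m-1)^2=\binom{2m-1}2-m(m-1)$ crossings.

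For odd $d$, the upper boundary of the grid runs from $X$ along strand $m-1$ to its crossing with strand $m+1$, and then along that strand to $Y$. Put $\alpha$ and $\beta$ on this boundary, and $z,z'$ above it. This needs one more crossing, between $zY$ and $Xz'$.

After the station, let the remaining strands cross each other and the first $2m-1$ strands once each. We obtain a twisted drawing with $k$ crossings. The same construction applies to the station together with any smaller number of strands. We record this for later use:
\begin{equation}\label{eq:station}
\parbox{0.84\textwidth}{for $2m-1\le h\le w$, the first $h$ strands of $K$ form a tile which has a twisted drawing with $\binom h2-m(m-1)+\varepsilon$ crossings.}
\end{equation}

If $e$ lies in a cut of size $w$, delete it and twist along this cut. There are at most $\binom{w-1}2=\binom w2-(w-1)<k$ crossings. This covers all the edges in question, except for eight edges in each station when $d$ is odd. For each of these, we remove the additional crossing from the drawing above.
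\begin{itemize}
\item For $e=zY$ or $e=Xz'$, there is nothing to do.
\item For $e=z\alpha$, draw the path $XzY$ above $z'$.
\item For $e=Xz$ or $e=X\alpha$, move $\alpha$ and $z$ along strand $m-1$ past the grid; in the second case the strand now begins with $Xz\alpha$. There the strand borders a face incident with $Y$, in which $zY$ can be drawn.
\item The edges $z'\beta$, $z'Y$ and $\beta Y$ are symmetric to the last three, by a half-turn of the first $2m-1$ strands.\qed
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:3d}
For every $d\ge4$, there are an integer $k$ and a $\{3,d\}$-max-universal family of simple $3$-connected $k$-crossing-critical graphs of crossing number $k$, in which no degrees other than $3$ and $d$ occur.
\end{theorem}
\begin{proof}
Delete edges from $H_n$, one at a time, as long as the crossing number stays equal to $k$. By Lemma~\ref{lem:Hupper}, only rungs in the copies of $R$ are deleted. After suppressing their ends, we obtain a $k$-crossing-critical graph $G$. It has $2n$ vertices of degree $d$, and all its other vertices are cubic.

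We claim that $G$ is linked. Suppose that $(*)$ fails for a station $K$ and a level $i$. The hub $Y$ is a link of level $m$, so $i\ne m$. For odd $d$, the rung $z\alpha$ shows that $i\ne m-1$. The next station $\overline K$ has no link of level $i\le w/2$. So, from $Z_i$ to the end of $\overline K$, the strands $1,\dots,i$ are not connected with the other strands. We twist this part of the strip in three steps.

First, twist the upper $i$ strands along the cut immediately after $Z_i$. At least two edges of this cut are incident with $Z_i$, so we create at most $\binom i2-1$ crossings. Second, twist the lower $w-i$ strands at $\overline K$, using~\eqref{eq:station}. Third, let the two bundles cross each other after $\overline K$. The total number of crossings is at most
\[
\binom i2-1+\binom{w-i}2-m(m-1)+\varepsilon+i(w-i)=k-1 ,
\]
a contradiction.

Thus $G$ is linked, and it is simple and $3$-connected by Lemma~\ref{lem:linked}. By $(*)$ with $i=w/2$, each copy of $R$ retains a rung. So $G$ has at least $2n$ cubic vertices.
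\qed\end{proof}

\section{Families with Prescribed Frequent Degrees}\label{sc:freq}

We combine our families by zip products, as in \cite{bbdh}. Two known results are needed.

\begin{proposition}\label{prop:known}
\begin{enumerate}[a)]
\item {\rm(Hlin\v en\'y \cite{hlineny}; see also \cite[Section~4]{bbdh}.)} For every finite set $D$ of even integers with $\min(D)=4$, there are an integer $k$ and a $D$-max-universal family of simple $3$-connected $k$-crossing-critical graphs of crossing number $k$, each of which has a cubic vertex.
\item {\rm(Hern\'andez-V\'elez, Salazar and Thomas \cite{hst}.)} For all $k$ and $r$, the simple $k$-crossing-critical graphs on $n$ vertices with average degree at least $6-r/n$ have bounded order.
\end{enumerate}
\end{proposition}

The graphs of Sections~\ref{sc:five} and~\ref{sc:four} have no cubic vertices. The next lemma creates some.

\begin{lemma}\label{lem:cubic}
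Let $G$ be a simple $3$-connected graph with $\crn(G)=k$. Let $xy$ and $xz$ be two edges at a vertex $x$ of degree at least $4$. Assume that every edge of $G$ is crossed in some drawing with $k$ crossings in which $xy$ and $xz$ are consecutive around $x$. Then there is a simple $3$-connected $(k+1)$-crossing-critical graph $G'$ of crossing number $k+1$ which has a cubic vertex. It consists of the vertices of $G$ and at most five new vertices of degree at most $4$. The degree of $x$ drops by at most one, and all other old degrees are unchanged.
\end{lemma}
\begin{proof}
Let $H$ arise from $G-xy-xz$ by adding a copy of $K_{2,3}$ with parts $\{p,q\}$ and $\{r,y',z'\}$, and the edges $xp$, $xr$, $yy'$ and $zz'$.

In any drawing of $H$, some edge $f$ of this $K_{2,3}$ is crossed. Otherwise the connected graph $G-xy-xz$ would lie in one face of $K_{2,3}$, and no such face is incident with all of $r,y',z'$. One of the three pairs of edge-disjoint paths
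\[
(xpy'y,\ xrqz'z),\qquad (xrqy'y,\ xpz'z),\qquad (xpy'y,\ xrpz'z)
\]
avoids $f$. Use this pair to draw the edges $xy$ and $xz$. Intersections between these two adjacent edges, and their self-intersections, can be removed in the usual way. We get a drawing of $G$ with fewer crossings, so $\crn(H)\ge k+1$.

If $xy$ and $xz$ are consecutive around $x$ in a drawing of $G$, the new part can be inserted close to $x$ with a single crossing, of $pz'$ with $qr$. Hence $\crn(H)=k+1$, and $\crn(H-e)\le k$ if $e$ is an old edge, $yy'$ or $zz'$.

The new part can be inserted with no crossing after deleting any one of $pz'$, $py'$, $qr$, $qy'$, $qz'$ and $xr$, and also after deleting both $xp$ and $pr$. Indeed, in each of these cases it is planar with $x,y',z'$ on a common face. Consequently one of $H$, $H-xp$ and $H-pr$ is $(k+1)$-crossing-critical. Let $G'$ be this graph, with $r$ suppressed in the last case. It is simple, and $q$ is cubic.

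Splitting the edges $xy,xz$ off to a new vertex adjacent to $x$ keeps $G$ $3$-connected. The graph $H-xp$ is a zip product of the result with $K_{3,3}$, so $H-xp$ and $H$ are $3$-connected. The third graph is obtained from $H-xp$ by contracting $xr$. It is $3$-connected because $H-x-r$ is $2$-connected.
\qed\end{proof}

The lemma applies to $G_n$ with the edges $b_0a_0$ and $b_0u_0$. It also applies to $G_{d,n}$ with any two consecutive edges at a copy of $t_1$. In both cases, the two edges are consecutive in all the drawings used in the proofs of Theorems~\ref{thm:56} and~\ref{thm:4d}.

\begin{theorem}\label{thm:main}
Let $D$ be a nonempty finite set of integers with $\min(D)\ge3$.
\begin{enumerate}[a)]
\item Assume that $\min(D)\le4$ and $D\ne\{3\}$, or that $D=\{5,6\}$. Then, for every sufficiently large $k$, there is a $D$-max-universal family of simple $3$-connected $k$-crossing-critical graphs. If $3\in D$, all degrees in the family can be taken from $D$. For $D=\{5,6\}$, every $k\ge15$ is possible.
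\item If $D=\{3\}$ or $\min(D)\ge6$, then no such family exists for any $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
a) We choose finitely many max-universal families, each with a fixed crossing number and with a cubic vertex in each graph. Their sets of frequent degrees will have union $D$.
\begin{itemize}
\item If $3\in D$, take the family of Theorem~\ref{thm:3d} for each $d\in D\setminus\{3\}$.
\item If $\min(D)=4$, take the family of Proposition~\ref{prop:known}\,a) for the set of even members of $D$. For each odd $d\in D$, add the family of Theorem~\ref{thm:4d}, modified by Lemma~\ref{lem:cubic}.
\item If $D=\{5,6\}$, take the family of Theorem~\ref{thm:56}, modified by Lemma~\ref{lem:cubic}. It has crossing number $16$, while the unmodified family settles $k=15$.
\end{itemize}
A zip product with $K_{3,3}$ increases the crossing number by one and the number of cubic vertices by four. Using a fixed number of copies of $K_{3,3}$, we can therefore zip together one graph from each chosen family. Further copies give every larger crossing number. By Theorem~\ref{thm:zip}, the resulting graphs are critical. These operations add or remove only a bounded number of cubic vertices and change no other degree. So the resulting family is $D$-max-universal, and its degrees belong to $D$ if $3\in D$.

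b) If $\min(D)\ge6$, the graphs of a $D$-max-universal family have a bounded number of vertices of degree below $6$. By Proposition~\ref{prop:known}\,b), they have bounded order. If $D=\{3\}$, the sum of $\deg(v)-3$ over the vertices is bounded, and the order is bounded by Theorem~\ref{thm:avg} below. In both cases we have a contradiction.
\qed\end{proof}

\section{Average Degree Is Bounded Away from Three}\label{sc:avg}

There are only finitely many cubic $k$-crossing-critical graphs, by well-quasi-ordering; see \cite{hst}. We prove a quantitative form of this by shortening a long cubic part of the graph, in the spirit of the reductions of \cite{dhm}. We use two known facts.

First, $k$-crossing-critical graphs have path-width at most some $p=p(k)$ \cite{pw}. Equivalently \cite{kinnersley}, the vertices can be ordered $v_1,\dots,v_n$ so that, for each $i$, at most $p$ vertices of $V_i=\{v_1,\dots,v_i\}$ have a neighbour outside $V_i$.

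Second, consider graphs with at most $b$ numbered boundary vertices. Call two of them \emph{equivalent} if they have the same boundary, and gluing them to any third graph along it gives two graphs which either both have crossing number at least $k$ or both do not. The property $\crn\ge k$ is expressible in monadic second-order logic \cite{grohe}. Hence there are finitely many equivalence classes for fixed $b$ and $k$ \cite{courcelle}.

\begin{theorem}\label{thm:avg}
For every $k$, there is a constant $c$ such that every $k$-crossing-critical graph $G$ of minimum degree at least $3$ satisfies
\[
|V(G)|\le c\,(1+\eta),\qquad\text{where }\ \eta=\sum_{v\in V(G)}(\deg(v)-3).
\]
In particular, if $G$ has more than $2c$ vertices, then its average degree exceeds $3+\frac1{2c}$.
\end{theorem}
\begin{proof}
Order the $n$ vertices as above. Mark the vertices of degree at least $4$ and their neighbours. At most $5\eta$ vertices are marked, so some interval $I=V_b\setminus V_a$ of unmarked vertices has $|I|\ge(n-5\eta)/(5\eta+1)$. Let $N$ exceed the number of equivalence classes for boundaries of size at most $4p$. It suffices to prove that $|I|<N^{3p+1}$, so suppose otherwise.

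Let $E_0$ be the set of edges between $V_a$ and $V(G)\setminus V_b$. For $V_a\subseteq S\subseteq V_b$, let $\partial S$ be the set of edges outside $E_0$ with exactly one end in $S$. Such an edge has an end in $I$, so both its ends are cubic. Hence $|\partial V_i|\le3p$ for $a\le i\le b$.

We claim that there are sets $V_a\subseteq S_1\subsetneq\dots\subsetneq S_N\subseteq V_b$ and an integer $t\le3p$ such that $|\partial S_j|=t$ for all $j$, and $G-E_0$ has $t$ edge-disjoint paths from $S_1$ to $V(G)\setminus S_N$. Start with $t=3p$ and a strictly increasing chain of $N^{t+1}$ sets with $|\partial S|\le t$. Divide it into $N^t$ blocks of $N$ consecutive sets. Suppose that, for some block, every set $S$ between its first and its last member has $|\partial S|\ge t$. Then this block is as required, by Menger's theorem. Otherwise, choose for each block such a set with $|\partial S|<t$, and repeat with $t-1$ and the chain of chosen sets. The process stops at $t=0$ at the latest.

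Each of the $t$ paths uses exactly one edge of each $\partial S_j$. Let $G_j$ consist of $G[S_j]$ and the edges of $\partial S_j$, the latter ending in $t$ new vertices numbered according to the paths. The boundary of $G_j$ consists of these $t$ vertices and the at most $p$ ends of $E_0$ in $V_a$. By the choice of $N$, some $G_i$ and $G_j$ with $i<j$ are equivalent. Replacing $G_j$ by $G_i$ in $G$ therefore gives a graph $G'$ with $\crn(G')\ge k$.

The vertices of $S_j\setminus S_i$ are cubic, so the $t$ paths are vertex-disjoint there. Thus $G$ contains a subdivision of $G'$, up to suppressing the new vertices. This subgraph misses an edge at every vertex of $S_j\setminus S_i$, which contradicts the criticality of $G$.

Finally, the average degree of $G$ is $3+\eta/n\ge3+1/c-1/n$.
\qed\end{proof}

\section{Final Remarks}\label{sc:final}

Theorem~\ref{thm:main} decides every finite set $D$ with $\min(D)\ne5$. It falls short of a complete classification, since among the sets with minimum $5$ it covers only $\{5,6\}$. In particular, we have not settled whether there is an infinite $5$-regular family. The graphs $G_n$ of Section~\ref{sc:five} rely on their vertices of degree $6$, from which the rerouted edges start. We found neither a way to replace these vertices nor a proof that they are needed.

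\begin{problem}
For which finite sets $D$ with $\min(D)=5$ is there a $D$-max-universal family of simple $3$-connected $k$-crossing-critical graphs, for some $k$? Is $\{5\}$ such a set? Can such a set contain arbitrarily large numbers?
\end{problem}

We also do not know whether $15$ is the least $k$ for which there are infinitely many simple $k$-crossing-critical graphs of minimum degree $5$. Finally, for the new sets $D$ of Theorem~\ref{thm:main}, it remains to determine the possible average degrees, as was done in \cite{bbdh} for the sets containing $3$, $4$ and $6$.

\end{document}
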